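\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\title{Optimal smoothness of the trajectories of ideal fluid particles\\ with $L^p$ vorticities in a planar bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the particle trajectories of the incompressible Euler equations in a smooth bounded planar domain when the vorticity is only in $L^p$, with $2<p<\infty$. For any weak solution, every trajectory is of H\"older--Zygmund class $C^{p/2}_*$ in time, and almost every trajectory is of class $C^\beta$ for all $\beta<2p$. For $p/2\leq\beta<2p$, the particles whose trajectory has H\"older exponent at most $\beta$ at a given time occupy a set of Hausdorff dimension at most $2-p/\beta$. We show by examples that the two exponents and the dimension bound are all optimal.
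\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded connected open set with $C^\infty$ boundary and outer normal $\hat n$. It need not be simply connected. The velocity $u$ and the pressure $\pi$ of an ideal fluid filling $\Omega$ obey
\begin{equation}\label{euler}
\partial_t u+u\cdot\nabla u+\nabla\pi=0,\quad \div u=0\quad\text{in }\Omega,\qquad u\cdot\hat n=0\quad\text{on }\partial\Omega ,
\end{equation}
and the vorticity $\omega:=\curl u$ is carried by the fluid. By a \emph{trajectory} we mean any $C^1$ curve $\gamma:\R\to\overline\Omega$ such that $\gamma'(t)=u(t,\gamma(t))$.

Sueur \cite{S} proved that the trajectories are $C^\infty$ when $\omega$ is bounded, or belongs to one of Yudovich's classes of slightly unbounded vorticities. For bounded $\omega$ he also showed that they are Gevrey of order $M+2$ if $\partial\Omega$ is Gevrey of order $M$. His proof needs $\omega\in L^p$ for every finite $p$. As he points out, a single exponent $p>2$ already makes $u$ continuous, so that trajectories exist by Peano's theorem. We determine how smooth they are in this whole range. The term \emph{$L^p$ solution} refers to any weak solution with $L^p$ vorticity (Definition \ref{sol}); no uniqueness is assumed.

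\begin{Theorem}\label{main}
Let $2<p<\infty$ and let $u$ be an $L^p$ solution of \eqref{euler}.
\begin{enumerate}
\item[(i)] The trajectories form a bounded subset of the H\"older--Zygmund space $C^{p/2}_*(\R)$.
\item[(ii)] For almost every $x\in\Omega$, the trajectory such that $\gamma(0)=x$, which is unique, belongs to $C^\beta_{\rm loc}(\R)$ for every $\beta<2p$.
\end{enumerate}
\end{Theorem}

For instance, however close $p$ is to $2$, almost every particle moves along a $C^4$ curve, although $u$ is only $C^{0,1-2/p}$ in space. Letting $p\to\infty$ in (i) gives back the $C^\infty$ regularity of \cite{S}, and the Gevrey bounds carry over too (Remark \ref{gev}).

Let us place Theorem \ref{main} among earlier results. In the whole space, the smoothness of the trajectories of classical solutions is due to Chemin \cite{Ch}, and their analyticity to Serfati \cite{Se} and Gamblin \cite{G}, who also obtained Gevrey order $3$ for bounded vorticities. Classical solutions in bounded domains were treated by Kato \cite{K} and by Glass, Sueur and Takahashi \cite{GST}. Below the Lipschitz threshold, Isett (\cite{I} and its sequel) showed that on the torus the trajectories of a $C^{0,\alpha}$ solution are $C^{1/(1-\alpha)}$ when this exponent is not an integer. In bounded planar domains, Latocca and Zodji \cite{LZ} recently obtained the continuous material derivatives which correspond to integer orders below $1/(1-\alpha)$, and hence smooth trajectories when $u\in C^{0,\alpha}$ for all $\alpha<1$. They also show that the trajectories of Yudovich flows on the torus are generically not analytic, and announce an improved Gevrey order.

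For $\alpha=1-2/p$ one has $1/(1-\alpha)=p/2$. Thus (i) is the analogue of Isett's theorem for $L^p$ vorticities in a bounded domain, endpoint included. The main novelty is (ii), where the exponent is four times larger.

The next result describes what happens between the two exponents. Let $H(\gamma,t)$ be the pointwise H\"older exponent of $\gamma$ at time $t$, and set
\[
E_\beta(t):=\{x\in\overline\Omega:\ \text{some trajectory satisfies }\gamma(t)=x\text{ and }H(\gamma,t)\leq\beta\}.
\]

\begin{Theorem}\label{dim}
Under the hypotheses of Theorem \ref{main}, for every $t\in\R$ and every $\beta\in[p/2,2p)$, the Hausdorff dimension of $E_\beta(t)$ is at most $2-p/\beta$.
\end{Theorem}

None of these numbers can be improved, in any domain.

\begin{Theorem}\label{opt}
Let $2<p<\infty$.
\begin{enumerate}
\item[(i)] For every $\beta\in[p/2,2p)$ there is an $L^p$ solution such that, for all $t$, the set $E_\beta(t)$ is nonempty and has dimension $2-p/\beta$.
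\item[(ii)] For every countable set $\mathcal T\subset\R$ there is an $L^p$ solution such that almost every trajectory satisfies $H(\gamma,t)=2p$ for all $t\in\mathcal T$.
\end{enumerate}
\end{Theorem}

So $E_\beta(t)$ is empty for $\beta<p/2$, its largest possible dimension grows from $0$ to $3/2$ on $[p/2,2p)$, and it can have full measure for $\beta=2p$. If $\mathcal T$ is dense, almost every trajectory in (ii) fails to be $C^\beta$ on any time interval, for any $\beta>2p$.

Theorem \ref{main}(ii) and Theorem \ref{dim} will both be deduced from a pointwise criterion, Theorem \ref{crit} below.

\section{Solutions with $L^p$ vorticities}

We collect here the definitions and the classical facts that we use. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $V^p$ for the space of divergence free fields in $W^{1,p}(\Omega)$ which are tangent to the boundary.

Let $\bP$ be the Leray projector, $\Pi$ the orthogonal projector on the finite dimensional space of tangential harmonic fields (which are smooth on $\overline\Omega$), and $G$ the kernel of the inverse $\Delta^{-1}$ of the Dirichlet Laplacian. Then $\bP=\nabla^\perp\Delta^{-1}\curl+\Pi$ is bounded on $L^q$ for $1<q<\infty$, and (see \cite{Kr})
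\begin{equation}\label{green}
|G(x,y)|\leq C\log\frac{C}{|x-y|},\qquad |\nabla_x^j\nabla_y^kG(x,y)|\leq \frac{C_{jk}}{|x-y|^{j+k}}\quad (j+k\geq1).
\end{equation}
If $1<q<\infty$ and $f\cdot\hat n=g$ on $\partial\Omega$, then
\begin{equation}\label{divcurl}
\|f\|_{W^{1,q}}\leq C_q\big(\|\div f\|_q+\|\curl f\|_q+\|g\|_{W^{1,q}}+\|\Pi f\|_q\big).
\end{equation}
If $f\in V^p$ is smooth and $\Lambda\geq\max(1,\|\curl f\|_\infty)$, then
\begin{equation}\label{log}
\|\nabla f\|_\infty\leq C\|f\|_2+C\Lambda\log(2+\|\nabla\curl f\|_\infty).
\end{equation}

\begin{Definition}\label{sol}
An $L^p$ solution, $2<p<\infty$, is a field $u\in L^\infty(\R;V^p)$ such that $\partial_tu+\bP(u\cdot\nabla u)=0$. We set $\cU:=\sup_t\|u(t)\|_{W^{1,p}}$.
\end{Definition}

Every datum in $V^p$ gives rise to at least one such solution. In particular a solution on a bounded time interval can be continued to $\R$. An $L^p$ solution is Lipschitz in time with values in $L^p$, and continuous on $\R\times\overline\Omega$.

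By the DiPerna--Lions theory \cite{DL} there is a flow $\Phi$, with $\Phi(0,x)=x$, such that $\Phi(\cdot,x)$ is a trajectory for almost every $x$, each $\Phi(t,\cdot)$ is an almost everywhere invertible measure preserving map of $\Omega$, and
\begin{equation}\label{transp}
\omega(t,\Phi(t,x))=\omega(0,x)\quad\text{for every $t$ and almost every }x .
\end{equation}
(To apply \cite{DL} in the plane, extend the stream function of $u$, and extend $\omega$ by zero. By Hardy's inequality $\omega$ and $\mathbf 1_\Omega$ solve the transport equation across $\partial\Omega$.) Any other time can serve as initial time.

Data which are smooth on $\overline\Omega$ give global smooth solutions. Let $v$ be one of them and $w:=u-v$. The field $v\cdot\nabla w-w\cdot\nabla v=\nabla^\perp(v_1w_2-v_2w_1)$ is fixed by $\bP$, because $v_1w_2-v_2w_1$ vanishes on $\partial\Omega$. Therefore
\begin{equation}\label{weq}
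\partial_tw+v\cdot\nabla w-w\cdot\nabla v=-\bP(2\,w\cdot\nabla v+w\cdot\nabla w).
\end{equation}

\begin{Definition}
The exponent $H(f,t_0)$ is the supremum of the $\beta$ for which there is a polynomial $P$ with $f(t)-P(t)=O(|t-t_0|^\beta)$ as $t\to t_0$. The space $C^\beta_*(\R)$ consists of the bounded continuous functions whose differences of order $k$ and step $h$ are uniformly $O(|h|^\beta)$, for some integer $k>\beta$.
\end{Definition}

The space $C_*^\beta$ is the usual H\"older space $C^\beta$ when $\beta$ is not an integer. We will measure regularity through the following property, where $k>\beta$:
\begin{equation}\label{camp}
\begin{gathered}
\text{for each $h\in(0,1]$ there is a polynomial $P_h$ of degree $<k$}\\
\text{such that }|f-P_h|\leq Ch^\beta\text{ on }[t_0-h,t_0+h].
\end{gathered}
\end{equation}
Comparing $P_h$ with $P_{h/2}$ shows, as usual, that \eqref{camp} implies $H(f,t_0)\geq\beta$. If \eqref{camp} holds with the same $k$ and $C$ for all $t_0$ in an interval, then the differences of order $k$ are $O(h^\beta)$, so $f$ is $C^\beta_*$ there.

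\section{Statement of the results}

\subsection{A pointwise criterion}

The regularity of a trajectory at a given time is controlled by the concentration of the vorticity around the particle at that same time. The particle may lie on the boundary.

\begin{Theorem}\label{crit}
Let $u$ be an $L^p$ solution, $\gamma$ a trajectory, $t_0\in\R$ and $\frac12<\sigma\leq2$. Assume that
\begin{equation}\label{morrey}
\int_{\Omega\cap B(\gamma(t_0),R)}|\omega(t_0,x)|^p\,dx\leq A\,R^{2-\sigma}\qquad\text{for all }R>0 .
\end{equation}
Then $\gamma$ satisfies \eqref{camp} for every $\beta\in(0,p/\sigma)$, with $k$ and $C$ depending only on $\Omega,p,\cU,\sigma,A$ and $\beta$.
\end{Theorem}

\subsection{A few remarks on the exponents and on the method}

Here is a heuristic reason for the two exponents. A vortex of radius $r$ and unit $L^p$ norm has vorticity $\lambda=r^{-2/p}$, and turns over in a time $\tau=1/\lambda$. A particle inside it oscillates with amplitude $r=\tau^{p/2}$. The circulation and the impulse of the vortex do not oscillate, so a distant particle only feels its quadrupole, which moves it by $\lambda r^4\tau=\tau^{2p}$.

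The proofs compare $u$, for a time of about $1/\lambda$, with a smooth solution whose vorticity is of size about $\lambda$. Restarting smooth solutions from regularized data on short intervals is familiar from Isett's gluing technique \cite{I2}. To see the quadrupole, we smear only the large values of the vorticity, in the spirit of the Calder\'on--Zygmund decomposition. We do so at a scale which depends on the distance to the particle, and we measure the error in a weighted Sobolev norm of order $-1$.

We do not decide whether the endpoint $C^{2p}_*$ holds in Theorem \ref{main}(ii). We do not treat $p\leq2$, where $u$ need not be continuous.

\section{Proof of Theorem \ref{main}(i)}\label{every}

We begin with a form of the estimates of \cite{K,GST,S} in which exponents below $2$ are allowed.

\begin{Lemma}\label{kato}
Let $v$ be a smooth solution, $D:=\partial_t+v\cdot\nabla$ and $k\geq1$. At each time,
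\[
\|D^{k-1}v\|_\infty\leq C_k\,\|v\|_{W^{1,3k/2}}^{k/2}\,\|v\|_{W^{1,3k}}^{k/2}.
\]
\end{Lemma}

\begin{proof}
Set $v_k:=D^{k-1}v$. For $k\geq2$ the identities of \cite{K,GST}, recalled in \cite[Section 4]{S}, have the following form. In each item $m\geq2$, $k_i\geq1$ and $k_1+\dots+k_m=k$.
\begin{itemize}
\item $\div v_k$ and $\curl v_k$ are linear combinations of products of $m$ factors, the $i$-th factor being an entry of $\nabla v_{k_i}$.
\item On $\partial\Omega$, $v_k\cdot\hat n$ is a linear combination of terms $\nabla^md\{v_{k_1},\dots,v_{k_m}\}$, where $d\in C^\infty(\overline\Omega)$ is the distance to $\partial\Omega$ near $\partial\Omega$.
\item Up to a gradient, which $\Pi$ annihilates, $v_k$ is a linear combination of fields $(\nabla v_{k_1})^Tv_{k_2}$, with $m=2$.
\end{itemize}
We deduce by induction on $k$ that $\|v_k\|_{W^{1,q}}\leq C_{k,q}\|v\|_{W^{1,kq}}^k$ for all $q\in(1,\infty)$. Indeed it suffices to apply \eqref{divcurl} to $v_k$ and to use H\"older's inequality, with $v_{k_i}$ measured in $W^{1,kq/k_i}$. The lemma follows from the inequality $\|f\|_\infty^2\leq C\|f\|_{W^{1,3/2}}\|f\|_{W^{1,3}}$.
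\end{proof}

Let $\gamma$ be a trajectory of $u$, and take $t_0=0$ without loss of generality. Constants depend only on $\Omega$, $p$ and $\cU$. Given $h\in(0,1]$, set $\eta:=h^{p/2}$. Let $j_\eta$ be a standard mollifier at scale $\eta$, extend $\omega_0:=\omega(0)$ by zero, and let $v$ be the smooth solution with
\[
v(0)=\Pi u(0)+\nabla^\perp\Delta^{-1}(j_\eta*\omega_0).
\]
Since $\omega_0-j_\eta*\omega_0$ is the divergence of a field of size $C\eta$ in $L^p$, the difference $w=u-v$ satisfies $\|w(0)\|_p\leq C\eta$. Moreover $\|\curl v\|_p\leq C$ and $\|\curl v\|_\infty\leq C/h$. By \eqref{divcurl} and the conservation laws,
\begin{equation}\label{vm}
\|v(t)\|_{W^{1,m}}\leq C_m\,h^{p/m-1}\qquad(p\leq m<\infty,\ t\in\R).
\end{equation}

From \eqref{weq} and the inequality $\|w\|_\infty\leq C\|w\|_p^{1-2/p}\|w\|_{W^{1,p}}^{2/p}$ we get
\[
\Big|\frac{d}{dt}\|w\|_p\Big|\leq C\|w\|_\infty\leq C\|w\|_p^{1-2/p}.
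\]
Hence $\|w\|_p\leq C\eta$ and $\|w\|_\infty\leq C\eta^{1-2/p}$ for $|t|\leq h$. Let $c$ be the trajectory of $v$ with $c(0)=\gamma(0)$. As $v$ is bounded in $C^{0,1-2/p}$, we have $|\gamma'-c'|\leq C(\eta+|\gamma-c|)^{1-2/p}$. Thus $|\gamma-c|\leq C\eta$ for $|t|\leq h$.

Fix an integer $k\geq p$. Lemma \ref{kato} and \eqref{vm} give $|c^{(k)}|\leq Ch^{p/2-k}$. So the Taylor polynomial of $c$ of degree $k-1$ is within $Ch^{p/2}$ of $\gamma$ on $[-h,h]$. This is \eqref{camp} with $\beta=p/2$, uniformly in $\gamma$ and $t_0$. \qed

\begin{Remark}\label{gev}
By (i), the functions $\gamma-c$ are bounded in $C_*^{p/2}$, and they are $O(h^{p/2})$ on $[-h,h]$. Hence $c^{(j)}(0)\to\gamma^{(j)}(0)$ as $h\to0$, for $j<p/2$. If $\partial\Omega$ is Gevrey of order $M$, the estimates of \cite[Section 4.2]{S} give
\[
\|D^kv\|_\infty\leq C^{k+1}(k!)^{M+2}\big(\|v\|_2+\|\curl v\|_{3k+3}\big)^{k+1}
\]
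for smooth solutions. The same bound, with $u$ in place of $v$, therefore holds for $|\gamma^{(k+1)}|$ whenever $u$ is an $L^p$ solution for every finite $p$. No condition on the growth of $\|\omega\|_p$ is needed.
\end{Remark}

\section{Proof of Theorem \ref{crit}}

Since $p>2$ and $\sigma>1/2$, we can fix $\delta\in(0,1/2)$ so small that
\begin{equation}\label{param}
s:=\frac1{1-\delta}\leq\frac p2\qquad\text{and}\qquad\sigma(2-\delta)>1+\delta .
\end{equation}
Let $q:=1/\delta$ be the exponent conjugate to $s$, and let $a:=3/s=3-3\delta$. In this section, constants depend only on $\Omega,p,\cU,\sigma,A,\delta$, and at the very end on $\beta$.

\subsection{Norms centered at a particle}

Given $\eta\in(0,1]$ and $c\in\overline\Omega$, set $\rho(x):=(\eta^2+|x-c|^2)^{1/2}$. This function is $1$-Lipschitz. The shells $S_R:=\{x\in\Omega:R\leq\rho<2R\}$, for $R=\eta,2\eta,4\eta,\dots$, partition $\Omega$, and $|S_R|\leq CR^2$. For vector fields $\varphi\in W^{1,q}(\Omega)$ and $f\in L^\infty(\Omega)$ we define
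\begin{gather*}
\|\varphi\|_*:=\|\rho^{a-1}\varphi\|_q+\|\rho^a\curl\varphi\|_q,\\
N(f):=\sup_{\|\varphi\|_*\leq1}\int_\Omega f\cdot\varphi,\qquad
\mathcal E(f):=\big\|\rho^{-a}|f|^2\big\|_s .
\end{gather*}
All the estimates below are uniform in $\eta$ and $c$. The first one is a variant of Stein's theorem on singular integrals with power weights \cite{St}.

\begin{Lemma}\label{proj}
We have $\|\rho^{a-1}\bP\varphi\|_q+\|\rho^a\nabla\bP\varphi\|_q\leq C\|\varphi\|_*$.
\end{Lemma}

\begin{proof}
Consider $\rho^{a-1}\bP\rho^{1-a}$ as an operator from $L^q(S_{R'})$ to $L^q(S_R)$. If $1/2\leq R/R'\leq2$, its norm is at most $C$. Otherwise the two shells are at distance at least $\frac12\max(R,R')$. By \eqref{green} the kernel of $\bP$ is then bounded by $C\max(R,R')^{-2}$, so the norm is at most
\[
C\Big(\frac R{R'}\Big)^{2-3\delta}\frac{R^{2\delta}\,R'^{\,2-2\delta}}{\max(R,R')^2}\leq C\min\Big(\frac R{R'},\frac{R'}R\Big)^\delta .
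\]
Summing over the shells gives $\|\rho^{a-1}\bP\varphi\|_q\leq C\|\rho^{a-1}\varphi\|_q$. For the gradient, apply \eqref{divcurl} to the tangent field $\rho^a\bP\varphi$. Its divergence and curl are bounded by $C\rho^{a-1}|\bP\varphi|+\rho^a|\curl\varphi|$.
\end{proof}

\begin{Lemma}\label{interp}
For every vector field $f\in C^1(\overline\Omega)$,
\begin{align}
\|f/\rho\|_\infty&\leq C\big(\|\nabla f\|_\infty+\eta^{-1-\delta}N(f)\big),\label{int1}\\
\mathcal E(f)&\leq C\big(\|\nabla f\|_\infty+\|f/\rho\|_\infty\big)N(f).\label{int2}
\end{align}
\end{Lemma}

\begin{proof}
Test $f$ against a unit vector times a bump function of integral $1$ and width comparable to $\eta$, supported in $\Omega\cap B(c,\eta)$. This test field has norm at most $C\eta^{a-3+2\delta}=C\eta^{-\delta}$. Hence $|f(c)|\leq C\eta\|\nabla f\|_\infty+C\eta^{-\delta}N(f)$, which gives \eqref{int1}.

Next take $\varphi:=\rho^{-3}|f|^{2s-2}f$, so that $\int f\cdot\varphi=\mathcal E(f)^s$. Since $as=3$,
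\[
\rho^{a-1}|\varphi|+\rho^a|\nabla\varphi|\leq C\big(\|\nabla f\|_\infty+\|f/\rho\|_\infty\big)\big(\rho^{-a}|f|^2\big)^{s-1}.
\]
The last factor has $L^q$ norm $\mathcal E(f)^{s-1}$, and \eqref{int2} follows.
\end{proof}

\subsection{Smearing the vorticity}

From now on $\lambda\geq3$ is a parameter, and
\[
\eta:=\lambda^{-p/\sigma},\qquad\ell:=\log\lambda,\qquad L:=\lambda\ell^2 .
\]

\begin{Lemma}\label{smear}
Let $f\in V^p$ with $\|f\|_{W^{1,p}}\leq\cU$, and $\omega:=\curl f$. Assume that $\int_{\{\rho\leq R\}}|\omega|^p\leq4AR^{2-\sigma}$ for all $R\geq\eta$. Then there is $z\in V^p\cap C^\infty(\overline\Omega)$ such that
\begin{gather}
\|\curl z\|_\infty+\eta\|\nabla\curl z\|_\infty\leq C\lambda\ell,\qquad\|z\|_{W^{1,\infty}}\leq CL,\label{sm1}\\
|f-z|\leq CL\rho,\qquad N(f-z)\leq CL\eta^{1+\delta},\qquad \mathcal E(f-z)\leq CL^2\eta^{1+\delta}.\label{sm2}
\end{gather}
\end{Lemma}

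\begin{proof}
Write $\omega=\omega^\flat+\omega^\sharp$, where $\omega^\sharp:=\omega\mathbf 1_{|\omega|>\lambda}$. Define
\[
r(y):=\tfrac14\eta\ \text{ if }|\omega(y)|\leq\lambda,\qquad r(y):=\tfrac14\rho(y)^{1-\sigma/2}\eta^{\sigma/2}\ \text{ otherwise},
\]
so that $\eta/4\leq r\leq\rho/4$. Let $\theta\in C_c^\infty(B(0,1))$ be equal to $1$ on $B(0,1/2)$, and set
\[
\chi(x):=\int_\Omega G(x,y)\,\theta\Big(\frac{x-y}{r(y)}\Big)\omega(y)\,dy,\qquad z:=f-\nabla^\perp\chi .
\]
The function $\chi$ vanishes on $\partial\Omega$. The function $\Delta^{-1}\omega-\chi$ is given by the same integral with $1-\theta$ in place of $\theta$, so it is smooth on $\overline\Omega$. Thus $z$ is smooth, divergence free and tangent. The kernel $\Delta_x\big(G\,(1-\theta)\big)$ of $\curl z$ is supported in $r/2\leq|x-y|\leq r$. Using \eqref{green} and $\log(1/\eta)\leq C\ell$, and integrating over the $y$ such that $|x-y|<r(y)$, we find
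\begin{gather}
|\curl z(x)|+\eta|\nabla\curl z(x)|\leq C\ell\int\frac{|\omega(y)|}{r(y)^2}\,dy,\label{ker1}\\
|\chi(x)|\leq C\ell\int\frac{r(y)|\omega(y)|}{|x-y|}\,dy,\qquad
|\nabla\chi(x)|\leq C\ell\int\frac{|\omega(y)|}{|x-y|}\,dy .\label{ker2}
\end{gather}
Let $\chi^\flat$ and $\chi^\sharp$ be the contributions of $\omega^\flat$ and $\omega^\sharp$ to $\chi$.

\emph{The small values.} They contribute at most $C\lambda\ell$ to \eqref{ker1}. Moreover $|\chi^\flat|\leq C\lambda\ell\eta^2$ and $|\nabla\chi^\flat|\leq C\lambda\ell\eta$. Since $\|\rho^{-a}\|_s\leq C\eta^{\delta-1}$, we get
\begin{equation}\label{low}
\|\rho^{-a}\chi^\flat\|_s\leq C\lambda\ell\,\eta^{1+\delta},\qquad \mathcal E(\nabla\chi^\flat)\leq C(\lambda\ell)^2\eta^{1+\delta}.
\end{equation}

\emph{The large values.} Let $x\in S_R$ and $r_R:=R^{1-\sigma/2}\eta^{\sigma/2}\leq R$. The points $y$ which contribute satisfy $4R/5\leq\rho(y)\leq3R$ and $r_R/5\leq r(y)\leq r_R$. Since $\lambda^{-p}=\eta^\sigma$, the hypothesis gives
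\begin{equation}\label{high}
\int_{\{\rho\leq3R\}}|\omega^\sharp|^m\leq C\lambda^{m-p}R^{2-\sigma}=C\lambda^mr_R^2\qquad(1\leq m\leq p).
\end{equation}
With $m=1$, this shows that $\omega^\sharp$ contributes at most $C\lambda\ell$ to \eqref{ker1}. With $m=p$, H\"older's inequality in \eqref{ker2} gives $|\nabla\chi^\sharp|\leq C\lambda\ell r_R$ on $S_R$. With $m=s$ and $m=2s$, Young's inequality in \eqref{ker2} gives
\[
\|\chi^\sharp\|_{L^s(S_R)}\leq C\lambda\ell\,r_R^{2+2/s},\qquad
\big\||\nabla\chi^\sharp|^2\big\|_{L^s(S_R)}\leq C(\lambda\ell)^2r_R^{2+2/s}.
\]
Now
\[
R^{-a}r_R^{2+2/s}=\eta^{1+\delta}(\eta/R)^{\sigma(2-\delta)-1-\delta},
\]
and the last exponent is positive by \eqref{param}. Summing over $R$, we see that \eqref{low} also holds for $\chi^\sharp$.

An integration by parts gives $N(\nabla^\perp\chi)\leq\|\rho^{-a}\chi\|_s$, so \eqref{sm2} is proved. So is the first bound in \eqref{sm1}. The second one follows from $|z|\leq|f|+CL\rho$ and \eqref{log}.
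\end{proof}

\subsection{Following the particle}

Take $t_0=0$. We consider positive times, the negative ones being similar. By \eqref{morrey}, Lemma \ref{smear} applies to $u(0)$, with center $\gamma(0)$. Let $z(0)$ be the field it provides, $v$ the smooth solution with $v(0)=z(0)$, and $c(t)$ the trajectory of $v$ with $c(0)=\gamma(0)$. At time $t$, the weight $\rho=\rho_t$ and the quantities $\|\cdot\|_*$, $N$, $\mathcal E$ are centered at $c(t)$. We will show that for some constant $\eps_0>0$,
\begin{equation}\label{goal}
|\gamma(t)-c(t)|\leq2\eta\qquad\text{for }0\leq t\leq\eps_0/L .
\end{equation}

\emph{Step 1: the smooth solution.} By \eqref{sm1}, \eqref{divcurl} and the conservation laws, $\|v(t)\|_{W^{1,m}}\leq C_mL$ for all finite $m$. Lemma \ref{kato} then gives
\begin{equation}\label{ck}
|c^{(k)}|\leq C_kL^k\qquad(k\geq1).
\end{equation}
Set $I(t):=\int_0^t\|\nabla v\|_\infty$. We have $\|\nabla\curl v(t)\|_\infty\leq C\lambda\ell\eta^{-1}e^{I(t)}$, so \eqref{log} yields $I'\leq CL(1+I)$. Consequently
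\begin{equation}\label{lip}
\|\nabla v(t)\|_\infty\leq CL\qquad\text{for }0\leq t\leq1/L .
\end{equation}

\emph{Step 2: a duality estimate.} Let $w:=u-v$. We claim that for $0\leq t\leq1/L$,
\begin{equation}\label{dual}
N(w(t))\leq CN(w(0))+Ct\sup_{[0,t]}\big(LN(w)+\mathcal E(w)\big).
\end{equation}
Take a smooth field $\varphi(t)$ with $\|\varphi(t)\|_*\leq1$; by density such fields suffice. Solve backwards
\[
\partial_t\varphi+v\cdot\nabla\varphi+\sum_i\varphi_i\nabla v_i=0 .
\]
Then $\curl\varphi$ is transported by $v$. By \eqref{lip}, both $|\varphi|$ and $\rho$ change by bounded factors along the trajectories of $v$. Hence $\|\varphi\|_*\leq C$ on $[0,t]$. From \eqref{weq},
\[
\frac d{dt}\int_\Omega w\cdot\varphi=-2\int_\Omega w\cdot\tilde\varphi+\int_\Omega(w\otimes w):\nabla\bP\varphi,\qquad
\tilde\varphi:=\sum_i(\bP\varphi)_i\nabla v_i .
\]
The second derivatives of $v$ cancel in $\curl\tilde\varphi$, so that $|\curl\tilde\varphi|\leq C|\nabla v||\nabla\bP\varphi|$. Lemma \ref{proj} thus gives $\|\tilde\varphi\|_*\leq CL$, and also bounds the last integral by $C\mathcal E(w)$. Integrating in time proves \eqref{dual}.

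\emph{Step 3: a continuity argument.} Consider the continuous function
\[
b(t):=\sup_{x\in\overline\Omega}\frac{|u(t,x)-c'(t)|}{\rho_t(x)} .
\]
Assume that $b\leq\kappa L$ on $[0,t_1]$, where $\kappa\geq1$ and $\kappa Lt_1\leq\eps\leq1/2$. The constants in this step do not depend on $\kappa$ or $\eps$. Along any trajectory $\Gamma$ of $u$ we have $|\frac d{dt}\rho_t(\Gamma)|\leq\kappa L\rho_t(\Gamma)$, so that
\begin{equation}\label{stay}
\tfrac12\rho_0(\Gamma(0))\leq\rho_t(\Gamma(t))\leq2\rho_0(\Gamma(0))\qquad(0\leq t\leq t_1).
\end{equation}
By \eqref{transp} and \eqref{morrey} it follows that
\[
\int_{\{\rho_t\leq R\}}|\omega(t)|^p\leq\int_{\{\rho_0\leq2R\}}|\omega(0)|^p\leq4AR^{2-\sigma}.
\]
Lemma \ref{smear} therefore applies to $u(t)$, with center $c(t)$, and provides a field $z(t)$. Set $f:=z-v$. By \eqref{sm1}, \eqref{sm2} and \eqref{lip},
\begin{gather*}
\|\nabla f\|_\infty\leq CL,\qquad N(f)\leq N(w)+CL\eta^{1+\delta},\\
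|f|\leq|z-u|+|u-c'|+|c'-v|\leq C\kappa L\rho .
\end{gather*}
Hence \eqref{int2} and \eqref{sm2} give
\[
\mathcal E(w)\leq2\mathcal E(u-z)+2\mathcal E(f)\leq C\kappa L\big(N(w)+L\eta^{1+\delta}\big).
\]
Let $N^*$ be the supremum of $N(w)$ over $[0,t_1]$, which is finite. From \eqref{dual} and \eqref{sm2} we obtain
\[
N^*\leq C_1L\eta^{1+\delta}+C_1\eps\big(N^*+L\eta^{1+\delta}\big),\qquad C_1\geq1 .
\]
Fix $\eps:=1/(2C_1)$. Then $N^*\leq CL\eta^{1+\delta}$, and \eqref{int1} improves the bound on $f$ to $|f|\leq CL\rho$. As $u-c'=(u-z)+f+(v-c')$, we conclude that $b\leq C_2L$ on $[0,t_1]$, for some constant $C_2\geq1$.

Since $f(0)=0$, we also have $b(0)\leq C_2L$, after enlarging $C_2$ if necessary. We now choose $\kappa:=2C_2$ and $\eps_0:=\eps/\kappa$. By continuity, $b\leq\kappa L$ on the whole of $[0,\eps_0/L]$. Applying \eqref{stay} to $\Gamma=\gamma$ gives \eqref{goal}.

\subsection{Conclusion}

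Let $\beta<p/\sigma$ and $\nu:=\beta\sigma/p\in(0,1)$. It suffices to check \eqref{camp} for small $h$. Take $\lambda:=h^{-\nu}$. Then $\eta=h^\beta$, and $Lh=\nu^2h^{1-\nu}\log^2h$ is smaller than $\eps_0$. Fix an integer $k>\beta/(1-\nu)$. By \eqref{goal} and \eqref{ck}, the Taylor polynomial of $c$ of degree $k-1$ differs from $\gamma$ on $[-h,h]$ by at most $2\eta+C(Lh)^k\leq Ch^\beta$. \qed

\section{Proof of Theorem \ref{main}(ii) and of Theorem \ref{dim}}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We check that \eqref{morrey} holds at all times along almost every trajectory. For this we use the argument by which Caravenna and Crippa \cite{CC}, following a suggestion of Jabin, proved the almost everywhere uniqueness of trajectories.

Let $\cM$ be the maximal operator, $\tilde u$ an extension of $u$ bounded in $W^{1,p}(\R^2)$, and $m\in(2,p)$. Morrey's inequality in the ball $B(x,|x-y|)$ gives
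\[
|u(t,y)-u(t,x)|\leq g(t,x)\,|x-y|,\qquad g:=C\big(\cM|\nabla\tilde u|^m\big)^{1/m},
\]
and $g\in L^\infty(\R;L^p)$ by the maximal theorem. Fix $T>0$. Since $\Phi$ preserves the measure, the numbers
\[
J(x):=\int_{-T}^Tg(t,\Phi(t,x))\,dt\qquad\text{and}\qquad\cM(|\omega_0|^p)(x)
\]
are finite for almost every $x$. For such an $x$, Gr\"onwall's lemma shows that every trajectory $\Gamma$ satisfies
\[
e^{-J(x)}|\Gamma(0)-x|\leq|\Gamma(t)-\Phi(t,x)|\leq e^{J(x)}|\Gamma(0)-x|\qquad(|t|\leq T).
\]
The upper bound gives uniqueness. The lower bound and \eqref{transp} give
\[
\int_{\Omega\cap B(\Phi(t,x),R)}|\omega(t)|^p\leq\int_{\Omega\cap B(x,e^{J(x)}R)}|\omega_0|^p\leq Ce^{2J(x)}\cM(|\omega_0|^p)(x)\,R^2 .
\]
The left side is also bounded by $\|\omega_0\|_p^p$. Hence, for every $\sigma\in(1/2,2]$, \eqref{morrey} holds with the same constant $A$ for all $t_0\in[-T,T]$. We apply Theorem \ref{crit}, let $\sigma$ decrease to $1/2$, and let $T$ run through the integers.
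\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $1/2<\sigma<p/\beta$. By Theorem \ref{crit}, every $x\in E_\beta(t)$ satisfies
\[
\limsup_{R\to0}R^{\sigma-2}\int_{\Omega\cap B(x,R)}|\omega(t)|^p=\infty .
\]
As $|\omega(t)|^p$ is integrable, the Vitali covering lemma shows that the set of such points has zero Hausdorff measure of dimension $2-\sigma$. It remains to let $\sigma$ increase to $p/\beta$.
\end{proof}

\section{Proof of Theorem \ref{opt}}

\subsection{Vortices within vortices}

To prove (i) we iterate the classical gluing of compactly supported radial vortices; see \cite{CF,EFR} for related constructions. Identify $\R^2$ with $\mathbb C$. Let $V(z):=if(|z|)z$, where $f$ is smooth, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. This is a steady solution in the plane. If $W$ is a smooth solution in the plane, supported in $B(0,1/2)$ at all times, then for any $\mu\in\R$
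\begin{equation}\label{rot}
\mu V(z)+e^{i\mu t}W(t,e^{-i\mu t}z)
\end{equation}
is again a solution. Indeed, in $B(0,1/2)$ the field $\mu V$ is a rigid rotation with constant vorticity, so the vorticity equation reduces to that of $W$. Outside the support of the second term the field is $\mu V$.

Let $d:=2-p/\beta\in[0,2)$. Choose an integer $n\geq1$ and $\kappa\geq16$ with $n=\kappa^d$, and points $z_1,\dots,z_n$ with $1/8\leq|z_l|\leq1/4$ such that the discs $B(z_l,2/\kappa)$ are disjoint. If $d=0$ we take $n=1$. If $d>0$, any large $n$ will do, because $d<2$. Set
\[
\lambda_j:=j^{-2}\kappa^{j/\beta},\qquad\Lambda_j:=\lambda_1+\dots+\lambda_j .
\]
For a finite or infinite word $\mathbf l=(l_1,l_2,\dots)$ in the letters $1,\dots,n$, of length $|\mathbf l|$, define
\[
\gamma_{\mathbf l}(t):=\sum_{m=1}^{|\mathbf l|}\kappa^{1-m}z_{l_m}e^{i\Lambda_mt},\qquad
u_J(t,z):=\sum_{j=0}^J\sum_{|\mathbf l|=j}\lambda_{j+1}\kappa^{-j}V\big(\kappa^j(z-\gamma_{\mathbf l}(t))\big).
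\]
The field $u_J$ has the form \eqref{rot} with $\mu=\lambda_1$ and $W=\sum_l\kappa^{-1}\hat u_{J-1}(t,\kappa(z-z_l))$, where $\hat u_{J-1}$ is built in the same way from the sequence $(\lambda_2,\lambda_3,\dots)$. The terms of $W$ have disjoint supports. By induction, $u_J$ is a smooth solution supported in the unit disc, and the $\gamma_{\mathbf l}$ with $|\mathbf l|=J$ are among its trajectories.

The gradient of the terms of generation $j$ has $L^p$ norm
\[
C\lambda_{j+1}(n^j\kappa^{-2j})^{1/p}=C\lambda_{j+1}\kappa^{-j/\beta}\leq C(j+1)^{-2}.
\]
So $u_J$ converges in $L^\infty(\R;W^{1,p})$ to a solution $u$, and every infinite word gives a trajectory of $u$. After a translation and a dilation in space, $u$ is an $L^p$ solution in $\Omega$.

Fix $t$. The points $\gamma_{\mathbf l}(t)$, for infinite $\mathbf l$, form a Cantor set (a single point if $n=1$). Its generation $j$ consists of $n^j$ discs of radius $\kappa^{-j}$ whose doubles are disjoint, so its dimension is $\log n/\log\kappa=d$.

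It remains to see that $H(\gamma_{\mathbf l},t)\leq\beta$, which is the usual argument for Weierstrass functions. Note that $\Lambda_m$ is comparable to $m^{-2}\kappa^{m/\beta}$, and that $\Lambda_{m+1}/\Lambda_m\to\kappa^{1/\beta}>1$. Let $\vartheta$ be a Schwartz function such that $\xi\mapsto\int e^{i\xi s}\vartheta(s)ds$ is supported close to $1$ and equals $1$ at $1$. All the moments of $\vartheta$ vanish. If $\beta<\beta'<H(\gamma_{\mathbf l},t)$, then for large $m$
\[
\tfrac18\kappa^{1-m}\leq\Big|\int\gamma_{\mathbf l}(t+s/\Lambda_m)\,\vartheta(s)\,ds\Big|\leq C\Lambda_m^{-\beta'},
\]
which is absurd. Together with Theorem \ref{dim}, this proves (i).

\subsection{A small quadrupole felt from afar}

We turn to (ii), and fix an integer $k>2p$.

\begin{Lemma}\label{tripole}
There is a smooth solution in the plane, with compactly supported vorticity $\varpi(s,y)$, such that $\int\varpi\,dy=0$, $\int y\,\varpi\,dy=0$, and such that the function
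\[
Q(s):=\int(y_1+iy_2)^2\,\varpi(s,y)\,dy
\]
is not a polynomial of degree $<k$ on $[0,1]$.
\end{Lemma}

\begin{proof}
Three point vortices of strengths $1,-2,1$, placed at $1,0,-1$, rotate rigidly with angular velocity $-3/(4\pi)$. Replace them with smooth radial vortices of constant sign, with the same strengths, radius $\eps$ and height $O(\eps^{-2})$. The two moment conditions hold. By the theorem of Marchioro and Pulvirenti \cite{MP}, on $[0,1]$ the supports of the three vortices converge uniformly to the point vortices as $\eps\to0$. So $Q$ converges uniformly to $2e^{-3is/(2\pi)}$, which is not a limit of polynomials of degree $<k$.
\end{proof}

Let $F(s):=\int_0^sQ$. There is a finite difference $\cD$ of order $k$, with equally spaced nodes in $[0,1]$, such that $\cD F\neq0$. We write $\cD_{t,\lambda}\gamma$ for $\cD$ applied to $s\mapsto\gamma(t+s/\lambda)$.

\begin{Lemma}\label{kick}
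Let $U$ be a smooth solution whose vorticity $\Theta$ is compactly supported in $\Omega$. Let $t_*\in\R$ and $\eps>0$. There are a compact set $Z\subset\Omega$ with $|\Omega\setminus Z|\leq\eps$ and, for all large $\lambda$, smooth solutions $u^\lambda$ with vorticities compactly supported in $\Omega$, such that:
\begin{enumerate}
\item[(a)] $\|\curl u^\lambda\|_p\leq\|\Theta\|_p+\eps\|\varpi(0)\|_{L^p(\R^2)}$, and $u^\lambda\to U$ uniformly on $[-T,T]\times\overline\Omega$ as $\lambda\to\infty$, for every $T$;
\item[(b)] every trajectory of $u^\lambda$ with $\gamma(t_*)\in Z$ satisfies $|\cD_{t_*,\lambda}\gamma|\geq2\lambda^{-2p}/\log\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $t_*=0$, and that the origin lies in $\Omega$ outside the support of $\Theta(0)$. Let $\mathcal G$ be the hydrodynamic Green function of $\Omega$ (see \cite[Appendix B]{S}). It is symmetric, and it differs from $\frac1{2\pi}\log|x-y|$ by a function which is harmonic in each variable. The operator $\cK$ with kernel $\cK(x,y):=\nabla_x^\perp\mathcal G(x,y)$ maps a vorticity to the corresponding tangent velocity with zero circulation around the holes. Let $\cK_0$ be the Biot--Savart operator of the plane.

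Set $\Xi(x):=\partial_y^2\cK(x,0)$, where $\partial_y:=\frac12(\partial_{y_1}-i\partial_{y_2})$. The field $\Re(\cD F\,\Xi)$ is real analytic in $\Omega\setminus\{0\}$ and unbounded near $0$, so its zero set is negligible. Choose a compact set $Z\subset\Omega\setminus\{0\}$ on which it does not vanish, with $|\Omega\setminus Z|\leq\eps$. Then choose $d>0$ such that $B(0,4d)\subset\Omega$ meets neither $Z$ nor the support of $\Theta(0)$.

Set $r:=(\eps/\lambda)^{p/2}$, and let $u=u^\lambda$ be the smooth solution with
\[
u(0)=U(0)+\cK\big[\lambda\varpi(0,\cdot/r)\big].
\]
The bound in (a) is clear, and it shows that $u^\lambda$ is bounded in $L^\infty(\R;W^{1,p})$. Since $p>2$, $u^\lambda(0)\to U(0)$ in $L^2$. The energy estimate for $u^\lambda-U$ and interpolation give the rest of (a).

We now work on $0\leq t\leq1/\lambda$, with constants independent of $\lambda$. Write $\curl u=\omega^1+\omega^2$, where both terms are transported by $u$, with $\omega^1(0)=\Theta(0)$ and $\omega^2(0)=\lambda\varpi(0,\cdot/r)$. The velocities are bounded. So $\omega^1$ and $\Theta$ vanish in $B(0,3d)$, and $\omega^2$ is supported in $B(0,C/\lambda)$.

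\emph{The small vortex.} The field $e:=u-\cK_0\omega^2$ is bounded, and it is divergence and curl free in $B(0,3d)$. Hence its space derivatives are bounded in $B(0,2d)$. Let $\xi'=e(t,\xi)$ with $\xi(0)=0$, and
\[
\tilde\omega(s,y):=\lambda^{-1}\omega^2\big(s/\lambda,\ \xi(s/\lambda)+ry\big),\qquad0\leq s\leq1 .
\]
This function starts from $\varpi(0)$. It is transported by $\cK_0\tilde\omega$, which is bounded, plus a divergence free field of size $O(|y|/\lambda)$. Its support therefore stays in a fixed ball. By compactness and Yudovich's uniqueness theorem \cite{Y}, $\tilde\omega(s)\to\varpi(s)$ weakly as $\lambda\to\infty$, uniformly in $s$.

We have $\int\omega^2=0$. The first moment $m:=\int(x-\xi)\,\omega^2dx$ vanishes initially. Since the kernel of $\cK_0$ is odd,
\[
m'=\int e\,\omega^2dx=\nabla e(t,\xi)\,m+O(\lambda r^4),
\]
so $m=O(r^4)$. Expanding the harmonic function $\cK(x,\cdot)$ to second order at $\xi$, we obtain, uniformly for $|x|\geq d$,
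\begin{equation}\label{far}
\cK\omega^2(t,x)=\lambda r^4\big(\Re(Q(\lambda t)\,\Xi(x))+o(1)\big).
\end{equation}

\emph{The background.} By Kelvin's theorem, $u-U=\cK\omega^2+\cK[\omega^1-\Theta]$. Moreover
\[
(\partial_t+u\cdot\nabla)(\omega^1-\Theta)=-(u-U)\cdot\nabla\Theta .
\]
Let $Y$ be the supremum of $|u-U|$ over $0\leq t\leq1/\lambda$ and $|x|\geq d$. Then $\|\omega^1-\Theta\|_\infty\leq CY/\lambda$, so that $Y\leq C\lambda r^4+CY/\lambda$. Thus $Y\leq C\lambda r^4$ and $\cK[\omega^1-\Theta]=O(r^4)$. The expansion \eqref{far} therefore holds for $u-U$ as well.

\emph{The trajectories.} Let $\gamma$ and $\gamma_U$ be the trajectories of $u$ and $U$ which start from $x\in Z$. Since $U$ is Lipschitz, integration gives
\[
\gamma(s/\lambda)-\gamma_U(s/\lambda)=r^4\big(\Re(F(s)\,\Xi(x))+o(1)\big),
\]
uniformly in $x\in Z$ and $s\in[0,1]$. Since $U$ is smooth, $\cD_{0,\lambda}\gamma_U=O(\lambda^{-k})=o(r^4)$. Hence $|\cD_{0,\lambda}\gamma|\geq c\,r^4=c\,\eps^{2p}\lambda^{-2p}$, with $c>0$ independent of $\lambda$. This implies (b).
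\end{proof}

\subsection{Conclusion}

We may assume that $\mathcal T$ is nonempty. Let $(t_j)_{j\geq1}$ be a sequence in $\mathcal T$ which takes each value infinitely often, and let $T_j:=j+\max_{i\leq j}|t_i|$. Start from $U_0:=0$. Given $U_{j-1}$, apply Lemma \ref{kick} with $t_*=t_j$ and $\eps=2^{-j}$. It yields a set $Z_j$ and, for a large $\lambda_j\geq j+2$ to be chosen, a solution $U_j$.

As $U_j$ is Lipschitz, Gr\"onwall's lemma provides $\eps_j\in(0,1]$ with the following property. For every continuous field within $\eps_j$ of $U_j$ on $[t_j,t_j+1]\times\overline\Omega$, every trajectory with $\gamma(t_j)\in Z_j$ satisfies
\begin{equation}\label{lower}
|\cD_{t_j,\lambda_j}\gamma|\geq\lambda_j^{-2p}/\log\lambda_j .
\end{equation}
At step $j$ we take $\lambda_j$ so large that
\[
|U_j-U_{j-1}|\leq2^{-j}\min(1,\eps_1,\dots,\eps_{j-1})\qquad\text{on }[-T_j,T_j]\times\overline\Omega .
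\]
The $U_j$ are then bounded in $L^\infty(\R;V^p)$, and they converge uniformly on bounded time intervals to an $L^p$ solution $u$. For every $j$, the trajectories of $u$ with $\gamma(t_j)\in Z_j$ satisfy \eqref{lower}.

The flow of $u$ preserves the measure and $\sum_j|\Omega\setminus Z_j|<\infty$. By the Borel--Cantelli lemma, almost every trajectory satisfies \eqref{lower} for all large $j$. Let $\gamma$ be such a trajectory and $t\in\mathcal T$. If $H(\gamma,t)>2p$, then $\cD_{t,\lambda}\gamma=O(\lambda^{-\beta})$ for some $\beta\in(2p,k)$. This contradicts \eqref{lower} along the indices $j$ with $t_j=t$. Hence $H(\gamma,t)\leq2p$, and Theorem \ref{main}(ii) gives equality almost everywhere. \qed

\end{document}
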